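\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\relint}{relint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{example}{Example}

\title{\textbf{Projected cubes, prescribed dual manifolds,\\
and odd cubical polytopes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Schwartz and Ziegler that each
normal crossing immersion of a closed surface into $\R^3$ occurs as a dual
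manifold of a cubical $4$-polytope, whose number of facets has the parity
of the number of triple points. The surface is made transversal to a
polytopal triangulation, and then every simplex is replaced by the
projection of one explicitly given cube.

The proof needs no case analysis and works in all dimensions. In
particular, it yields a cubical $5$-polytope with an odd number of facets.
\end{abstract}

{\small
\noindent\textbf{Keywords:} Cubical polytopes, dual manifolds, normal
crossing immersions, deformed cubes

\noindent\textbf{MSC:} 52B12, 52B11, 52B05, 57Q05}

\section{Introduction}

A convex polytope is called \emph{cubical} when each of its facets has the
combinatorial type of a cube. The midplanes of these cubes fit together to
closed hypersurfaces, the \emph{dual manifolds}, which are immersed in the
boundary sphere with normal crossings. Which immersions arise in this way?

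For cubical PL spheres there is no restriction, by a construction of
Babson \& Chan \cite[Sect.~6]{BC}. They cut a triangulation into cubes and
thicken it along the given hypersurface. The thickening gives no control
over convexity.

Schwartz \& Ziegler \cite[Sect.~7]{SZ} proved that every normal crossing
immersion of a surface arises from a convex cubical $4$-polytope. They move
the surface into the integer grid, list its possible vertex stars, and
repair the one that lacks a mirror symmetry. Then they fill the edges,
squares and cubes of a grid with compatible lifted templates, using their
generalized Hexhoop, and close the result up by a lifted prism over two
balls. To our knowledge this has remained the only proof. Its dependence on
symmetric templates ties it to surfaces \cite[Sects.~7.6 and~11]{SZ}.

Here we thicken first, when only topology is at stake, and produce the
cubes last. There are two steps.
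\begin{itemize}
\item We find a simplicial polytope in each of whose facets the
  hypersurface is a hyperplane arrangement in general position
  (Section~\ref{sec:sliced}).
\item We cut each simplex into the cubes dual to its arrangement. A single
  formula, (\ref{eq:cube}) below, realizes these cubes as faces of a convex
  polytope, compatibly with passage to the faces of the simplex. Hence the
  resulting cubical sphere is polytopal (Section~\ref{sec:cubations}).
\end{itemize}
This gives the theorem, with its parity statements, in every dimension
(Section~\ref{sec:main}). It also settles the question from
\cite[Sect.~11]{SZ} about odd cubical $5$-polytopes
(Section~\ref{sec:consequences}).

Several ingredients are borrowed. The thickening in Lemma~\ref{lem:thick},
and its verification by coning, are adapted from Babson \& Chan.
Lemma~\ref{lem:patch} is the standard patching argument of
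\cite[Cor.~1.12]{KKMS}, which is also basic to \cite{SZ}. We prove both.
For the empty hypersurface our cubical sphere is the cubical barycentric
subdivision, which is polytopal by Shephard \cite{Sh}. The idea of
obtaining cubical polytopes by projecting deformed cubes is due to
Joswig \& Ziegler \cite{JZ}; see also \cite{SaZ}. The way we read off the
faces is that of the duality between zonotopes and arrangements
\cite[Lect.~7]{Z}. Our contribution is the use of one such projection for
each simplex of a transversal triangulation.

\section{Basics}

We refer to \cite{Z} for polytopes and to \cite{RS} for elementary PL
topology. All manifolds, immersions and homeomorphisms are PL, and $d\ge2$.
A \emph{cell complex} consists of finitely many convex polytopes, glued
affinely along faces. It is \emph{polytopal} if it is combinatorially
isomorphic to the boundary complex of a convex polytope. The barycentric
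subdivision $\sd X$ of a polytopal complex $X$ is polytopal \cite{ES}. The
\emph{carrier} of a point, or of a cell of a subdivision, is the smallest
cell that contains it. We write $v\in\rho$ when $v$ runs over the vertices
of a simplex~$\rho$.

\subsection{Normal crossing immersions}\label{sec:nc}

Let $M$ be a closed $(d-1)$-manifold. An immersion $j\colon M\to S^d$ is
(locally flat and) \emph{normal crossing} if each point of $S^d$ is the
origin of a chart $U\cong\R^d$ in which the components of $j^{-1}(U)$ are
mapped homeomorphically onto the hyperplanes $x_1=0,\dots,x_k=0$, for some
$0\le k\le d$. These hyperplanes are the \emph{sheets} at the point. Let
$t(j)$ be the number of points with $d$ sheets.

Two immersions $j,j'$ are \emph{PL-equivalent} if $hj=j'g$ for
homeomorphisms $g$ of the sources and $h$ of the targets. For normal
crossing immersions it is enough to find $h$ with $h(j(M))=j'(M')$.
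Indeed, the local regions of the complement and the walls between them form
the graph of a $k$-cube, and the sheets correspond to its parallel classes
of edges. So $h$ takes sheets to sheets. It therefore lifts to $M$, which
is the space of pairs (point, sheet at that point).

\subsection{Dual manifolds}

A \emph{cubation}, or \emph{cubical subdivision}, of a manifold is a
cubical complex together with a homeomorphism onto that manifold. In a
cubation of $S^d$, identify each cell with a standard cube by means of the
barycentric subdivision. A $k$-cube has $k$ \emph{midcubes}, each halfway
between two opposite facets. Glued along their faces, the midcubes form a
closed cubical $(d-1)$-manifold, whose components are the \emph{dual
manifolds}. Its natural map to $S^d$ is a normal crossing immersion, and
its $d$-fold points are the centers of the facets \cite[Sect.~4]{BC}. All
this depends only on the face poset.

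\subsection{Patching}

\begin{lemma}\label{lem:patch}
Let $S\subset\R^{d+1}$ be a polytope with $0$ in its interior, and let the
fan $\Sigma$ refine the face fan of $S$. Suppose that
$G\colon\R^{d+1}\to\R$ is convex on the cone over each facet of $S$, and
that its domains of linearity there are the maximal cones of $\Sigma$ in
that cone. Then $\Sigma$ is the face fan of a polytope.
\end{lemma}

\begin{proof}
Let $\gamma(x)=\min\{\lambda\ge0:x\in\lambda S\}$ be the gauge function of
$S$. For a maximal cone $\sigma\in\Sigma$, let $\gamma_\sigma,G_\sigma$ be
the linear functions that agree with $\gamma,G$ on $\sigma$. Let $x$
generate a ray of $\Sigma$ outside $\sigma$. If $x$ and $\sigma$ lie over
the same facet of $S$, then $\gamma_\sigma(x)=\gamma(x)$ and
$G_\sigma(x)<G(x)$. Otherwise $\gamma_\sigma(x)<\gamma(x)$.

There are finitely many rays and cones. So for small $\varepsilon>0$ the
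function $\phi=\gamma+\varepsilon G$ is positive off the origin, and
$\gamma_\sigma+\varepsilon G_\sigma\le\phi$ with equality exactly on
$\sigma$. Thus $\{\phi\le1\}$ is a polytope with facets
$\sigma\cap\{\phi=1\}$.
\end{proof}

\section{From PL immersions to sliced triangulations}\label{sec:sliced}

Our hypersurfaces may be one-sided, so we describe them by local equations
that are defined only up to sign.

\begin{definition}
A \emph{slicing} of a cell complex assigns to each cell $\rho$ a finite
family of affine functions $a_i\colon\rho\to[-1,1]$, $i\in I_\rho$, subject
to the following rule.
\begin{itemize}
\item[(S)] The family of a face $\rho'$ of $\rho$ arises from that of
  $\rho$ by restricting to $\rho'$, changing some signs, and discarding
  some functions that are constantly $+1$ or constantly $-1$ on $\rho'$.
\end{itemize}
Its \emph{zero set} $N$ is the union of all the sets $\{a_i=0\}$. For
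$J\subseteq I_\rho$ write $a_J=(a_i)_{i\in J}$. A slicing of a simplicial
complex is \emph{transversal} if the following holds.
\begin{itemize}
\item[(T)] Whenever $a_J(z)=0$, the vectors $a_J(v)$ span $\R^J$ as $v$
  runs over the vertices of the carrier of $z$.
\end{itemize}
\end{definition}

A subdivision inherits a slicing with the same zero set: each new cell
takes the functions of its carrier. For the rest of this section, fix a
normal crossing immersion $j\colon M\to S^d$.

\subsection{Thickening}

\begin{lemma}\label{lem:thick}
There is a sliced cell complex $B$ with $(|B|,N)\cong(S^d,j(M))$, in which
each cell $\beta$ is the product of a simplex and the cube
$[-1,1]^{I_\beta}$, and the $a_i$ are the coordinates of the cube.
\end{lemma}

\begin{proof}
Triangulate $M$ and $S^d$ so that $j$ is simplicial. The open star of a
simplex $\sigma$ of $S^d$ is a conical neighborhood of each interior point
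of $\sigma$. So it is crossed by a fixed set of $k=k(\sigma)$ sheets, each
with two sides. Let $Q_\sigma=[-1,1]^k$, where the ends of the $i$th factor
stand for the sides of the $i$th sheet. If $\sigma\subset\sigma'$, then the
sheets at $\sigma'$ are those sheets at $\sigma$ that contain $\sigma'$,
and $\sigma'$ lies on a definite side of each of the others. This makes
$Q_{\sigma'}$ a face of $Q_\sigma$, compatibly with chains of simplices.

Glue the cells $\sigma\times Q_\sigma$ and $\sigma'\times Q_{\sigma'}$
along $\sigma\times Q_{\sigma'}$, for all $\sigma\subset\sigma'$. The
result is a cell complex $B$, sliced by the cube coordinates. It has a
projection $\pi\colon|B|\to S^d$ with fiber $Q_\sigma$ over the interior
points of~$\sigma$.

Let $D$ be the cell dual to $\sigma$, of dimension $m$. It lies in the open
star of $\sigma$ and is a cone over the link of $\sigma$. Together with its
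sheets, it is homeomorphic to $[-1,1]^m$ with the hyperplanes
$x_1=0,\dots,x_k=0$. For a vertex this follows from the chart and the PL
invariance of links. In particular, the sheets cross normally in the link
of a vertex. The general case follows by induction, since the link of
$\sigma$ is the link of $\sigma\setminus v$ in the link of a vertex
$v\in\sigma$.

In these coordinates,
\[
\pi^{-1}(D)=\bigl\{(x,a)\in[-1,1]^m\times[-1,1]^k:\
a_i=\sign x_i\text{ whenever }x_i\ne0,\ i\le k\bigr\}.
\]
The map $(x,a)\mapsto x+(a,0)$ is a homeomorphism from this set onto
$[-2,2]^k\times[-1,1]^{m-k}$. It takes $\pi^{-1}(\partial D)$ to the
boundary, and $N$ to the union of the first $k$ coordinate hyperplanes.
Thus $D$ and $\pi^{-1}(D)$ are cones over $\partial D$ and
$\pi^{-1}(\partial D)$, in which $j(M)$ and $N$ are subcones (both empty if
$k=0$). We now build homeomorphisms $\pi^{-1}(D)\to D$ that take $N$ to
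$j(M)$, by induction on $\dim D$: the map is already defined on the
boundary, and we extend it conically.
\end{proof}

\subsection{General position}

\begin{proposition}\label{prop:sliced}
There is a polytopal simplicial complex $K$ with a transversal slicing such
that $(|K|,N)\cong(S^d,j(M))$, and such that each simplex of dimension less
than $d$ lies in an even number of facets.
\end{proposition}

\begin{proof}
Take $B$ from Lemma~\ref{lem:thick}. Choose a homeomorphism from $|B|$ to
the boundary of a $(d+1)$-simplex $\Delta$ with $0$ in its interior, and a
triangulation of $B$ on whose simplices it is affine. Each image of a
$(d-1)$-simplex spans a linear hyperplane $\{\ell_q=0\}$. These hyperplanes
cut $\partial\Delta$ into a complex that refines the image triangulation
and is isomorphic to the boundary of the polytope
$\{x:\sum_q|\ell_q(x)|\le1\}$. Pulling back, we get a polytopal subdivision
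$B'$ of~$B$.

Put $K=\sd B'$, which is polytopal. Its simplices are chains of proper
faces of a polytope. If a chain has no face of dimension $k$, then changing
the $k$-face pairs off the complete flags through that chain. This proves
the evenness.

It remains to achieve (T). Order the vertices of $K$ by increasing
dimension of the corresponding cells of $B'$. Then each simplex has the
same carrier in $B$ as its last vertex. In this order, move each vertex $v$
within the interior of its carrier $\beta$, so slightly that $K$ remains a
subdivision of $B$. We require that
\begin{equation}\label{eq:generic}
a_J(v)\notin\operatorname{span}\{a_J(w):w\in\rho,\ w\ne v\}
\end{equation}
for each simplex $\rho$ with last vertex $v$ and each $J\subseteq I_\beta$
with $|J|>\dim\rho$. Since $a_J$ maps $\beta$ onto $[-1,1]^J$, this
excludes only finitely many proper affine subspaces.

Suppose that (T) fails at $z$. Then $0=a_J(z)$ is a convex combination of
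vectors $a_J(v)$ in a proper subspace of $\R^J$. By Carath\'eodory's
theorem it is a positive combination of at most $|J|$ of them. The
corresponding vertices span a simplex $\rho$ with $\dim\rho<|J|$, and
$J\subseteq I_\rho$ by (S). This contradicts (\ref{eq:generic}).
\end{proof}

\section{Constructing cubations}\label{sec:cubations}

In this section $K$ is a polytopal simplicial $d$-sphere with a transversal
slicing.

\subsection{The cubes dual to a slicing}

Cut every simplex along the sets $\{a_i=0\}$. By (S) this yields a
subdivision $X$ of $K$. Its cells in a simplex $\rho$ are distinguished by
the signs of the $a_i$ and of the barycentric coordinates~$z_v$. A
\emph{pair} $(c,\rho)$ consists of a cell $c$ of $X$ and a simplex
$\rho\supseteq c$ of $K$. We order the pairs by
\[
(c',\rho')\le(c,\rho)\quad\Longleftrightarrow\quad
c\subseteq c'\subseteq\rho'\subseteq\rho .
\]
For a pair $(c,\rho)$ and $z\in\relint c$, put
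\[
J=\{i\in I_\rho:a_i(z)=0\},\qquad W=\{w\in\rho:z_w=0\}.
\]
By (T), the functions $a_i$ ($i\in J$) and the barycentric coordinates
indexed by $W$ are part of an affine coordinate system on $\rho$ centered
at $z$. Hence $|J|+|W|=\dim\rho-\dim c$. Moreover, the signs of these
functions give a bijection
\begin{equation}\label{eq:signs}
\{c'\in X: c\subseteq c'\subseteq\rho\}\ \longleftrightarrow\
\{-1,0,1\}^J\times\{0,1\}^W ,
\end{equation}
under which passing to a larger cell means replacing zeros by non-zero
entries.

It follows that the pairs below $(c,\rho)$ correspond to the faces of the
cube $[-1,1]^J\times[0,1]^W$, whose coordinates we call $(s,u)$:
\begin{itemize}
\item[($*$)] A face is given by fixing some $s_i$ at $\pm1$ and some $u_w$
  at $0$ or $1$. It corresponds to $(c',\rho')$, where the sign vector of
  $c'$ consists of the fixed values and zeros elsewhere, and $\rho'$ is
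  $\rho$ without the vertices $w$ for which $u_w$ is fixed at $0$.
\end{itemize}

\begin{proposition}[Dual manifolds]\label{prop:cubation}
The pairs form the face poset of a cubation $C$ of $|K|$. The midcubes
$\{s_i=0\}$ make up a union $M'$ of dual manifolds of $C$, with image $N$.
All other dual manifolds are embedded spheres.
\end{proposition}

\begin{proof}
Let $C(c,\rho)$ be the subcomplex of $\sd X$ formed by the chains of cells
between $c$ and~$\rho$. Send the barycenter of each such cell to its sign
vector (\ref{eq:signs}), and extend linearly. The chains of sign vectors
form the usual staircase triangulation in each orthant of
$[-1,1]^J\times[0,1]^W$. So we have identified $C(c,\rho)$ with this cube.
By ($*$) its faces are the $C(c',\rho')$ with $(c',\rho')\le(c,\rho)$, and
their own coordinates are, up to sign, the ones left free.

These cubes cover $\sd X$. If $C(c_1,\rho_1)$ and $C(c_2,\rho_2)$ meet,
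then their intersection is $C(c,\rho_1\cap\rho_2)$, where $c$ is the
smallest cell that contains $c_1$ and $c_2$. So they form a cubation $C$.

A simplex of $C(c,\rho)$ lies in $N$ exactly when some $a_i$ vanishes on
all cells of its chain. Hence $N$ meets the cube in the union of the
midcubes $\{s_i=0\}$, $i\in J$. The distinction between $s$- and
$u$-coordinates is preserved on faces, so these midcubes make up a union of
dual manifolds. Finally, fix a vertex $w$ of $K$. The midcube
$\{u_w=\frac12\}$ of $C(c,\rho)$ is a parallel copy of
$C(c,\rho\setminus w)$. Together these midcubes form an embedded copy of
the link of $w$, which is a sphere.
\end{proof}

\subsection{Projected cubes}

Realize $K$ as the boundary of a simplicial polytope $S$ with $0$ in its
interior. Identify the cone over each simplex $\rho$ with the orthant
$\R^\rho_{\ge0}$, the vertices being the unit vectors. Fix a number
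$R>2\max_\rho|I_\rho|$.

\begin{construction}[Projected cube]\label{con:cube}\leavevmode
\begin{description}
\item[Input:] A simplex $\rho$ of $K$ with its functions $a_i$,
  $i\in I_\rho$.
\item[Output:] A polytope $Y_\rho\subset\R^\rho_{\ge0}$.
\end{description}
Let $Y_\rho$ be the image under $(s,x)\mapsto x$ of the polytope
$\widetilde Y_\rho\subset\R^{I_\rho}\times\R^\rho$ given by
\begin{equation}\label{eq:cube}
-1\le s_i\le1,\qquad
0\le x_v\le r_v(s):=R+\sum_{i\in I_\rho}\bigl(s_i\,a_i(v)-1\bigr).
\end{equation}
\end{construction}

The affine functions $r_v$ are positive for $s\in[-1,1]^{I_\rho}$. So
$\widetilde Y_\rho$ is a combinatorial cube, with (non-linear) coordinates
$s_i\in[-1,1]$ and $u_v=x_v/r_v(s)\in[0,1]$. Its image $Y_\rho$ is the
union of the boxes $\prod_v[0,r_v(s)]$, and does not depend on the signs
chosen for the $a_i$.

\begin{example}
Let $\rho$ be an edge. If it carries no function, then $Y_\rho=[0,R]^2$,
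and the two sides that miss $0$ subdivide $\rho$ into two edges. If it
carries one function, with values $-1$ and $1$ at the ends, then the corner
of this square is cut off by $x_1+x_2\le2R-2$. The new side is the edge of
$C$ that crosses $N$.
\end{example}

\begin{proposition}[Convexity]\label{prop:convex}
The cubation $C$ is polytopal.
\end{proposition}

\begin{proof}
(1) \emph{Consistency.} For every face $\rho'$ of $\rho$ we have
\begin{equation}\label{eq:consistent}
Y_\rho\cap\R^{\rho'}=Y_{\rho'}.
\end{equation}
Indeed, for $x\in\R^{\rho'}$ only the bounds $r_v(s)$ with $v\in\rho'$
matter. A function $a_i$ discarded in (S) has a constant value $\pm1$ on
$\rho'$. Its term $s_ia_i(v)-1$ is at most $0$, and it vanishes for all
$v\in\rho'$ when $s_i$ equals that value.

\smallskip
(2) \emph{A face for each pair.} Let $(c,\rho)$ be a pair, with $z,J,W$ as
above. On $\widetilde Y_\rho$,
\[
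\sum_vz_vx_v\ \le\ \sum_vz_vr_v(s)
\ =\ R+\sum_i\bigl(s_ia_i(z)-1\bigr)
\ \le\ R+\sum_i\bigl(|a_i(z)|-1\bigr),
\]
with equality throughout if and only if
\begin{equation}\label{eq:face}
x_v=r_v(s)\quad(v\notin W),\qquad s_i=\sign a_i(z)\quad(i\notin J).
\end{equation}
So the face (\ref{eq:face}) of $\widetilde Y_\rho$ is the preimage of the
face $F(c,\rho)$ of $Y_\rho$ on which $\langle z,\cdot\rangle$ is maximal.
By (T) the vectors $a_J(v)$, $v\notin W$, span $\R^J$. Hence the equations
(\ref{eq:face}) determine $s$ from $x$, and the projection is injective on
this face. Thus $F(c,\rho)$ is a combinatorial cube, with coordinates
$s_i$ ($i\in J$) and $u_w$ ($w\in W$).

Consider a face of this cube, and let $(c',\rho')$ be the pair given by
($*$). The equations $s_i=\pm1$ and $u_w=1$ turn (\ref{eq:face}) into the
system for $F(c',\rho)$. The equations $u_w=0$ then intersect $F(c',\rho)$
with $\R^{\rho'}$, which gives $F(c',\rho')$ by (\ref{eq:consistent}). So
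the faces of $F(c,\rho)$ are the $F(c',\rho')$ with
$(c',\rho')\le(c,\rho)$.

Different pairs give different cubes. For $\rho$ is the smallest simplex
whose cone contains $F(c,\rho)$, and the preimage of $F(c,\rho)$ in
$\widetilde Y_\rho$ determines the system (\ref{eq:face}), hence~$c$.

\smallskip
(3) \emph{Patching.} Let $\tau$ be a facet of $K$. The polytope $Y_\tau$ is
a union of boxes with a corner at $0$. So it is a neighborhood of $0$ in
the orthant, and each of its facets that misses $0$ has a non-negative
outer normal. This normal can be scaled to a point $z$ of $\tau$, so the
facet is some $F(c,\tau)$. Conversely, no $F(c,\tau)$ contains $0$. By (2),
the faces of $Y_\tau$ that miss $0$ are therefore exactly the $F(c,\rho)$
with $\rho\subseteq\tau$.

The cones over these faces subdivide the cone over $\tau$. The maximal ones
are the domains of linearity of the convex function
$G_\tau(x)=\min\{\lambda\ge0:x\in\lambda Y_\tau\}$. By
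(\ref{eq:consistent}), the subdivisions and the functions for different
facets agree on common faces. Lemma~\ref{lem:patch} now yields a polytope
whose face fan consists of the cones over all the $F(c,\rho)$. Its poset of
non-empty proper faces is the poset of pairs, which is the face poset
of~$C$.
\end{proof}

\section{Cubical polytopes with prescribed dual manifolds}\label{sec:main}

For $d=3$ and $S^3=\R^3\cup\{\infty\}$, parts (i)--(iii) of the following
statement are the main theorem of Schwartz \& Ziegler.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $j\colon M\to S^d$ be a locally flat normal crossing
immersion of a closed $(d-1)$-manifold. Then some cubical $(d+1)$-polytope
$P$ has a union $M'$ of dual manifolds, one for each component of $M$,
whose immersion $y\colon M'\to\partial P$ has these properties.
\begin{itemize}
\item[\rm(i)] The immersions $y$ and $j$ are PL-equivalent, and $M'$ is a
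  cubical subdivision of $M$.
\item[\rm(ii)] $f_d(P)\equiv t(j)\pmod2$, where $f_d(P)$ is the number of
  facets of $P$.
\item[\rm(iii)] If $d=3$ and $M$ is a non-orientable surface of odd genus,
  then $f_3(P)$ is odd.
\item[\rm(iv)] The remaining dual manifolds of $P$ are embedded spheres.
\end{itemize}
\end{theorem}

\begin{proof}
Take $K$ from Proposition~\ref{prop:sliced}, and $C$ and $M'$ from
Proposition~\ref{prop:cubation}. By Proposition~\ref{prop:convex}, $C$ is
isomorphic to the boundary complex of a cubical polytope $P$. We have
\[
(\partial P,y(M'))\ \cong\ (|K|,N)\ \cong\ (S^d,j(M)).
\]
By Section~\ref{sec:nc} this lifts to a homeomorphism $M'\to M$, which
proves (i). Part (iv) is contained in Proposition~\ref{prop:cubation}.

The facets of $P$ are the pairs $(z,\tau)$, where $\tau$ is a facet of $K$
and $z$ is a vertex of $X$ in $\tau$. Such a facet contains a $d$-fold
point of $y$ exactly when $|J|=d$, that is, when $W=\emptyset$ and $z$ is
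interior to $\tau$. There are $t(y)=t(j)$ facets of this kind. Every other
vertex $z$ of $X$ lies in an even number of facets of $K$, by
Proposition~\ref{prop:sliced}. This proves (ii).

For (iii) we use, as in \cite{SZ}, the theorem of Banchoff \cite{Ba} that
$t(j)\equiv\chi(M)\pmod2$ for every normal crossing immersion of a closed
surface into $S^3$; see \cite[Cor.~6.2]{BC} for the PL version. A
non-orientable surface of genus $g$ has $\chi(M)=2-g$, so (iii) follows
from (ii).
\end{proof}

\section{Consequences}\label{sec:consequences}

Theorem~\ref{thm:main} shows that convexity does not restrict the parity of
the number of facets.

\begin{corollary}
Let $d\ge2$. A cubical $(d+1)$-polytope with an odd number of facets exists
if and only if a cubical PL $d$-sphere with an odd number of facets exists.
In particular, there is a cubical $5$-polytope with an odd number of facets.
\end{corollary}

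\begin{proof}
The boundary of a cubical polytope is a cubical PL sphere. Conversely,
given a cubical PL sphere, let $j$ be the immersion of all its dual
manifolds. Then $t(j)$ is its number of facets, and
Theorem~\ref{thm:main}(ii) applies. A cubical PL $4$-sphere with an odd
number of facets exists by \cite[Sect.~7]{BC}. Alternatively, apply the
theorem to an immersion of a $3$-manifold into $S^4$ with an odd number of
quadruple points, which exists by Freedman \cite{Fr}.
\end{proof}

We have made no attempt to control the size of $P$, which depends on the
subdivisions in Section~\ref{sec:sliced}. For an explicit odd cubical
$4$-polytope, with $16\,533$ facets, see \cite[Sect.~8]{SZ}.

\end{document}
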